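\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\M{\mathcal{M}}
\def\A{\mathcal{A}}
\def\K{\mathcal{K}}
\def\d{\,\mathrm{d}}

\title[Omega Results Using the Pigeonhole Principle]{Omega Results for Exponential Sums and the Divisor Problem Using the Pigeonhole Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Mahatab's lower bound for cosine sums with non-negative coefficients, with a necessary correction to its constant for wide ranges of frequencies. The resonance method is replaced by the pigeonhole principle and one finite sum of squares. As applications, we obtain the $\Omega$-bound of Sourmelidis and Mahatab for the divisor problem, and Lamzouri's sharpening of it, using only Vorono\"i's formula and the estimates of Chebyshev and Mertens.
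\end{abstract}

\maketitle

\section{Introduction}
Write $d(n)$ for the divisor function, and put
\[\Delta(x)=\sum_{n\leq x}d(n)-x\log x-(2\gamma-1)x.\]
One expects that $\Delta(x)\ll x^{1/4+\epsilon}$ for every $\epsilon>0$. In the other direction, Soundararajan \cite{So} proved\footnote{Here $\log_j$ is the $j$-fold iterated logarithm, and $X$ is always sufficiently large.}
\[\Delta(x)=\Omega\left((x\log x)^{1/4}(\log_2x)^{(3/4)(2^{4/3}-1)}(\log_3x)^{-5/8}\right).\]
Sourmelidis \cite{Sour} and Mahatab \cite{Ma} independently raised $-5/8$ to $-3/8$ by using the resonance method in place of Dirichlet's approximation theorem. We show that Dirichlet's box argument is already enough. The following is \cite[Theorem~1]{Ma}, on a slightly shorter interval.

\begin{thm}\label{thm:divisor}
The error term in the divisor problem satisfies
\[\sup_{X/2<x\leq 2X^{3/2}}\frac{|\Delta(x^2)|}{\sqrt x}\gg(\log X)^{1/4}(\log_2X)^{(3/4)(2^{4/3}-1)}(\log_3X)^{-3/8}.\]
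\end{thm}

Vorono\"i's formula reduces this to finding a large value of a sum
\[F_\beta(x)=\sum_n a_n\cos(\lambda_nx+\beta),\qquad a_n\geq0,\quad\lambda_n>0.\]
The main theorem of \cite{Ma}, Theorem~6 there, bounds $\sup|F_\beta|$ from below in terms of $M$ chosen coefficients. We prove it as Theorem~\ref{thm:main}, with explicit error terms and without its hypothesis of linear independence. We improve its constant when the chosen frequencies lie in a dyadic range. For very wide ranges the printed constant is false, and we determine the correct order (Remark~\ref{rmk:constant}).

The proofs in \cite{Sour} and \cite{Ma}, and the later ones of Lamzouri \cite{La} and of Karak and Mahatab \cite{KM}, follow a common plan. They build a resonator $R$ from integer combinations of the chosen frequencies and study how its coefficients behave under a shift. They then compare two weighted integrals involving $|R|^2$, bound one of them from below, and remove the ranges where $x$ is too small or too large.

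We replace all these steps by the single display \eqref{eq:key}, which comes from a change in Soundararajan's original argument. He averages over $L$ multiples of one simultaneous approximation. This needs boxes of side $1/(6L)$, and so about $(6L)^M$ trial points. We keep the side equal to $1/6$, find $L$ points in one box, and average over \emph{all their differences}. This needs only $6^ML$ trial points, so $M$ can be of order $\log X$.

The arithmetic part also becomes elementary. The papers \cite{So,Sour,Ma} use the Sathe--Selberg theorem, and \cite{La,KM} use the Selberg--Delange method in the form given in \cite{BR}. Only a lower bound is required, and Lemma~\ref{lem:count} obtains it from the estimates of Chebyshev and Mertens.

The same tools give a short proof of the stronger, one-sided bound for $\Delta$ due to Lamzouri \cite{La}. We include it at the end; nothing else depends on it.

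\begin{thm}[One-Sided Bound]\label{thm:signed}
We also have
\[\sup_{X/2<x\leq 2X^{3/2}}\frac{\Delta(x^2)}{\sqrt x}\gg(\log X)^{1/4}(\log_2X)^{(3/4)(2^{4/3}-1)}.\]
\end{thm}

We do not repeat the other applications given in \cite{Ma}.

\section*{Acknowledgment of Earlier Ideas}
The closest earlier argument is Soundararajan's \cite{So}. The removal of the phase by Fej\'er's kernel and the choice of integers with a prescribed number of prime factors are taken from there. Summing a positive definite function over a difference set is a classical device, familiar from Delsarte's bound for codes. Counting integers by the size of $d(n)n^{-3/4}$ follows \cite{La}, and selecting one block of them by concentration follows \cite{KM}. Writing $n=mp$ to get a lower bound is standard. The sector argument in Section~\ref{sec:signed} is a discrete form of Lamzouri's Gamma kernel.

\section{Large Values of Exponential Sums}
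Let $F_\beta$ be a finite sum as above, with $\beta\in\R$. After merging terms, we may assume that the $\lambda_n$ are distinct.

\subsection{Convolution Formula}
Fix $\alpha>0$, and put
\[G(x)=\sum_na_nw_n\cos(\lambda_nx),\qquad w_n=\max\left\{0,\,1-\frac{|\lambda_n-2\alpha|}{2\alpha}\right\}.\]
Thus $0\leq w_n\leq1$, with $w_n=\lambda_n/(2\alpha)$ for $\lambda_n\leq2\alpha$ and $w_n=0$ for $\lambda_n\geq4\alpha$.

\begin{lem}\label{lem:conv}
For $x\in\R$ and $Y>0$,
\[\frac\pi4|G(x)|\leq\sup_{|u|<Y/2}|F_\beta(x+u)|+\frac{2}{\alpha Y}\sum_na_n.\]
\end{lem}

\begin{proof}
Fej\'er's kernel $K(u)=\sin^2(\alpha u)/(\pi\alpha u^2)$ satisfies
\begin{equation}\label{eq:fejer}
\int_\R K(u)\cos(\xi u+\phi)\d u=\max\left\{0,\,1-\frac{|\xi|}{2\alpha}\right\}\cos\phi
\end{equation}
for real $\xi$ and $\phi$. Since $2\cos A\cos B=\cos(A-B)+\cos(A+B)$, and the frequencies $\lambda_n+2\alpha$ contribute nothing,
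\[G(x)=2\int_\R F_\beta(x+u)\cos(2\alpha u+\beta)K(u)\d u.\]
The Fourier series of $|\cos(2\alpha u+\beta)|$ converges absolutely. Its constant term is $2/\pi$ and its frequencies are multiples of $4\alpha$, so \eqref{eq:fejer} gives $\int_\R|\cos(2\alpha u+\beta)|K(u)\d u=2/\pi$. Use this for $|u|<Y/2$. For the remaining $u$, use $|F_\beta|\leq\sum_na_n$ and $\int_{|u|\geq Y/2}K(u)\d u\leq4/(\pi\alpha Y)$.
\end{proof}

\subsection{Construction of the Sample Points}\label{sec:points}
Let $\M$ be a set of $M$ of the frequencies, let $0<Y\leq T$, and cut the unit circle into $q$ equal arcs. Sort the multiples $x$ of $Y$ in $[0,T]$ into $q^M$ classes, according to the arcs that contain the points $e^{i\lambda x}$, $\lambda\in\M$. There are more than $T/Y$ such multiples. A largest class $S$ therefore has the following properties.
\begin{enumerate}
\item[(a)] Its size $L$ is at least $T/(q^MY)$.
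\item[(b)] If $x,y\in S$ are distinct, then $Y\leq|x-y|\leq T$.
\item[(c)] For each $\lambda\in\M$, the points $e^{i\lambda x}$, $x\in S$, lie on one arc of length $2\pi/q$.
\end{enumerate}

This set takes the place of the resonator in the proof of the main theorem.

\begin{thm}\label{thm:main}
Let $0<C_1<2$ and $0<Y\leq T$, and let $\M$ be any set of $M$ of the frequencies lying in $[C_1\alpha,2\alpha]$. Then
\begin{align*}
\sup_{Y/2<x\leq2T}|F_\beta(x)|&\geq\frac{3\pi}{32}\min\{1,C_1\}\sum_{\lambda_n\in\M}a_n\\
&\qquad-\frac{6Y}{T}e^{2M/C_1}\sum_{\lambda_n\leq4\alpha}a_n-\frac{2}{\alpha Y}\sum_na_n.
\end{align*}
\end{thm}

In \cite[Theorem~6]{Ma} the sum runs over $n\leq X^{A_1}$, and $0<A_4<A_3<A_2<A_1$. Take $Y=X^{A_3}$ and $T=X^{A_2}$. Our interval then lies inside the interval $X^{A_3}/2<x\leq2A_2^2X^{A_2}(\log X)^2$ used there. Our error terms are
\[O\Bigg(X^{A_3-A_2}e^{2M/C_1}\sum_{\lambda_n\leq4\alpha}a_n+\frac{X^{-A_4}}{\alpha}\sum_{n\leq X^{A_1}}a_n\Bigg),\]
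as they are there. The constant printed there is $\pi/(4e)$, which is smaller than $3\pi/32$. For $C_1\geq1$ we thus recover the statement exactly as printed.

\begin{rmk}\label{rmk:constant}
For $C_1<1$ our constant depends on $C_1$, and some such dependence is unavoidable. The last step of the proof in \cite{Ma} bounds the Fej\'er weight from below by its value at $2\alpha$, which overlooks a factor $C_1/2$.

For a counterexample, take $\beta=-\pi/2$ and $\alpha=1/C_1$. Let $a_n=1/n$ for $n<2/C_1$, and $a_n=0$ otherwise. For $n<2/C_1$ choose $\lambda_n\in[1,2/C_1]$, linearly independent over $\Q$, with $|\lambda_n-n|\leq X^{-A_2-1}$, and let $\M$ consist of these. The partial sums of $\sum\sin(nx)/n$ are uniformly bounded, so for large $X$ the function $F_\beta$ is bounded on the whole interval by an absolute constant. The error terms tend to $0$ as $X\to\infty$, while $\sum_{\lambda_n\in\M}a_n\geq\log(2/C_1)$. Any valid constant is therefore $O(1/\log(2/C_1))$, and $\pi/(4e)$ fails for small $C_1$.

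Theorem~\ref{thm:main} also yields this optimal order. Cover $[C_1\alpha,2\alpha]$ by the $J=\lceil\log(2/C_1)/\log2\rceil$ intervals $[2^{-j}\alpha,2^{1-j}\alpha]$, $0\leq j<J$. Apply the theorem, with $(2^{-j}\alpha,1)$ in place of $(\alpha,C_1)$, to the part of $\M$ with the largest sum of coefficients. This gives the constant $3\pi/(32J)$, with the last error term multiplied by at most $2/C_1$.
\end{rmk}

\section{Proof of Theorem~\ref{thm:main}}
Take $S$ from Section~\ref{sec:points} with $q=6$. For $\lambda\in\M$, property (c) places each $e^{i\lambda x}$, $x\in S$, within an angle $\pi/6$ of a fixed direction. Hence $|\sum_{x\in S}e^{i\lambda x}|\geq L\sqrt3/2$, and
\begin{equation}\label{eq:key}
\begin{aligned}
\frac34L^2\sum_{\lambda_n\in\M}a_nw_n&\leq\sum_na_nw_n\Big|\sum_{x\in S}e^{i\lambda_nx}\Big|^2\\
&=\sum_{x,y\in S}G(x-y)\leq L\,G(0)+L^2\max_{Y\leq x\leq T}|G(x)|.
\end{aligned}
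\end{equation}
The last step uses (b) and the fact that $G$ is even. Multiply by $\pi/(4L^2)$, and apply (a) and Lemma~\ref{lem:conv}. Since $w_n\geq C_1/2$ on $\M$, we get
\begin{equation}\label{eq:six}
\sup_{Y/2<x\leq2T}|F_\beta(x)|\geq\frac{3\pi C_1}{32}\sum_{\lambda_n\in\M}a_n-\frac{6^MY}{T}\sum_{\lambda_n\leq4\alpha}a_n-\frac{2}{\alpha Y}\sum_na_n.
\end{equation}

If $C_1\leq1$, this proves the theorem, because $6<e^2$. If $C_1>1$, apply \eqref{eq:six} instead to the $\lceil M/C_1\rceil$ members of $\M$ with the largest coefficients. They carry at least the proportion $1/C_1$ of $\sum_{\lambda_n\in\M}a_n$, and $6^{\lceil M/C_1\rceil}\leq6e^{2M/C_1}$. \qed

\section{Applications}
From now on,
\[a_n=d(n)n^{-3/4}\quad(n\leq X^3),\qquad\lambda_n=4\pi\sqrt n,\qquad\beta=-\pi/4,\qquad\kappa=2^{4/3}.\]
The truncated Vorono\"i formula \cite[(12.4.4)]{Ti} gives, uniformly for $X/2\leq x\leq2X^{3/2}$,
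\begin{equation}\label{eq:voronoi}
\pi\sqrt2\,\frac{\Delta(x^2)}{\sqrt x}=F_\beta(x)+O(X^{-1/2+\epsilon}).
\end{equation}
We note that $a_n\leq2$ and $\sum_{n\leq X^3}a_n\ll X^{3/4}\log X$.

\subsection{Counting Large Coefficients}
We use Chebyshev's bound, that $(y/4,y]$ contains $\gg y/\log y$ primes for large $y$, and Mertens' estimates
\[\sum_{p\leq y}\frac{\log p}{p}=\log y+O(1),\qquad\sum_{p\leq y}\frac1p=\log_2y+O(1);\]
see \cite[Section~2.2]{MV}. Let $\omega(n)$ be the number of prime factors of a squarefree integer $n$. For large $t$, put
\[\A_k=\{n\text{ squarefree}:\ \omega(n)=k,\ \kappa^kt/4<n\leq\kappa^kt\}.\]
Since $\kappa^{3/4}=2$,
\begin{equation}\label{eq:large}
d(n)n^{-3/4}\geq t^{-3/4}\qquad(n\in\A_k).
\end{equation}

\begin{lem}\label{lem:count}
There is a set $\K$ of $O(\sqrt{\log_2t})$ positive integers $k$, each with $\kappa^k\leq t$, such that
\[\sum_{k\in\K}|\A_k|\gg t(\log t)^{\kappa-1}.\]
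\end{lem}

\begin{proof}
Form a random squarefree integer $m$ by including each prime $p\leq t^{1/36}$ independently with probability $\kappa/(p+\kappa)$. Each possible value $m$ has probability $\kappa^{\omega(m)}/(mZ)$, where
\[Z=\prod_{p\leq t^{1/36}}\left(1+\frac\kappa p\right)\gg(\log t)^\kappa.\]
As $\kappa<3$, the mean of $\log m$ is at most $\frac1{12}\log t$. Also, $\omega(m)$ has mean $\mu=\kappa\log_2t+O(1)$ and variance at most $\mu$. Call $m$ good if
\[m\leq t^{1/3}\qquad\text{and}\qquad|\omega(m)-\mu|\leq2\sqrt\mu.\]
By the inequalities of Markov and Chebyshev, each condition fails with probability at most $1/4$. Hence $\sum_{m\text{ good}}\kappa^{\omega(m)}/m\geq Z/2$.

Let $\K=\{k\geq1:|k-1-\mu|\leq2\sqrt\mu\}$. Its members are $O(\log_2t)$, so they satisfy $\kappa^k\leq t$. For good $m$, put $k=\omega(m)+1\in\K$ and $y=\kappa^kt/m\in[t^{2/3},t^2]$. Every prime $p\in(y/4,y]$ exceeds $t^{1/36}$. Thus $mp\in\A_k$, and different pairs $(m,p)$ give different products. It follows that
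\[\sum_{k\in\K}|\A_k|\gg\frac{t}{\log t}\sum_{m\text{ good}}\frac{\kappa^{\omega(m)}}{m}\gg t(\log t)^{\kappa-1}.\qedhere\]
\end{proof}

\subsection{Divisor Problem}(Proof of Theorem~\ref{thm:divisor})

Take $t=(\log X)(\log_2X)^{1-\kappa}(\log_3X)^{1/2}$. By Lemma~\ref{lem:count}, some $k\in\K$ has $|\A_k|\gg\log X$. Let $\M$ consist of the frequencies of $M$ members of this $\A_k$, where $\log X\ll M\leq\frac18\log X$. Then $\M\subset[\alpha,2\alpha]$ for $\alpha=2\pi\sqrt{\kappa^kt}$.

Apply Theorem~\ref{thm:main} with $C_1=1$, $Y=X$ and $T=X^{3/2}$. We have $e^{2M}\leq X^{1/4}$, and $\lambda_n\leq4\alpha$ implies $n\leq4t^2$. So both error terms are $O(X^{-1/4}(\log X)^2)$. By \eqref{eq:large}, the main term is
\[\gg Mt^{-3/4}\gg(\log X)^{1/4}(\log_2X)^{(3/4)(\kappa-1)}(\log_3X)^{-3/8}.\]
The theorem now follows from \eqref{eq:voronoi}. \qed

\subsection{One-Sided Bound}\label{sec:signed}(Proof of Theorem~\ref{thm:signed})

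Here we keep the phase, which lets us use all the sets $\A_k$ together. Take $t=(\log X)(\log_2X)^{1-\kappa}$. By Lemma~\ref{lem:count}, we may let $\M$ consist of the frequencies of $M$ members of $\bigcup_{k\in\K}\A_k$, where $M\gg\log X$ and $24^M\leq X^{1/8}$. With $\eta=1/(4\pi\log X)$, put
\[H(x)=\int_{-1}^1(1-|u|)F_\beta(x+\eta u)\d u=\sum_nb_n\cos\left(\lambda_nx-\frac\pi4\right),\]
where $b_n=a_n\sin^2(\eta\lambda_n/2)/(\eta\lambda_n/2)^2$. On $\M$ we have $n\leq t^2$, so $\eta\lambda_n\leq1$ and $b_n\geq a_n/2\geq t^{-3/4}/2$. Also,
\[\sum_nb_n\ll(\log X)^2\sum_nd(n)n^{-7/4}\ll(\log X)^2.\]

Apply Section~\ref{sec:points} with $q=24$, $Y=X$ and $T=X^{3/2}$. Then $S=\{jX:j\in I\}$, where $I$ is a set of $L\geq X^{3/8}$ integers in $[0,X^{1/2}]$. Write $(1-z)^{-1/2}=\sum_{h\geq0}c_hz^h$, so that $c_h=4^{-h}\binom{2h}{h}\gg(h+1)^{-1/2}$. With $j$ and $l$ running over $I$, put
\[W=\sum_{j>l}c_{j-l}\gg L^2X^{-1/4},\qquad V(\theta)=\sum_{j>l}c_{j-l}\cos\left((j-l)\theta-\frac\pi4\right).\]
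For $\lambda\in\M$, property (c) gives $V(\lambda X)\geq W\cos(\pi/4+\pi/12)=W/2$.

For every real $\theta$ we have $V(\theta)\geq-L$. Indeed, for $0<r<1$,
\[\sum_{j\geq l}c_{j-l}r^{j-l}e^{i(j-l)\theta}=\frac1{2\pi}\int_0^{2\pi}\Big|\sum_je^{ij(\theta-\phi)}\Big|^2(1-re^{i\phi})^{-1/2}\d\phi.\]
The last factor has argument in $(-\pi/4,\pi/4)$. So the right side has non-negative real part after multiplication by $e^{-i\pi/4}$. Letting $r\to1$ gives $V(\theta)+L/\sqrt2\geq0$.

Combining the two bounds for $V$, we obtain
\begin{align*}
\frac1W\sum_{j>l}c_{j-l}H\big((j-l)X\big)&=\frac1W\sum_nb_nV(\lambda_nX)\\
&\geq\frac14Mt^{-3/4}-O\big(X^{-1/8}(\log X)^2\big).
\end{align*}
The left side is an average of values of $F_\beta$ on $[X-\eta,X^{3/2}+\eta]$. Since $Mt^{-3/4}\gg(\log X)^{1/4}(\log_2X)^{(3/4)(\kappa-1)}$, the theorem follows from \eqref{eq:voronoi}. \qed

\end{document}
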